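\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\B}[1]{{\mathbf #1}}
\newcommand{\OP}{\operatorname}
\newcommand{\cl}{\OP{cl}}
\newcommand{\Sp}{\OP{Sp}}
\newcommand{\cO}{\mathcal O}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{question}[subsection]{Question}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[Commutators in nilpotent normal subgroups]
{Witt valued quasimorphisms and the commutator width of nilpotent normal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finitely generated group $G$ with a normal subgroup $N$,
nilpotent of class two, such that both the commutator length and the
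biinvariant word norm of $G$ are unbounded on $[N,N]$. The group can be
chosen torsion free and residually finite. Thus the theorems of Segal and of
Nikolov and Segal on finite groups do not extend to nilpotent normal subgroups
of finitely generated groups, although they extend to abelian ones. This
answers in the negative the relative form of Kargapolov's problem on commutator
width. The original problem, in which $G$ is solvable, remains open. The proof
uses quasimorphisms with values in the Witt group of a $2$-adic field with
imperfect residue field.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This paper is about the number of commutators needed to write the elements of
a normal subgroup. We begin with the definitions. Let $G$ be a group generated
by a finite set $S$ and let $N\subset G$ be a normal subgroup. We write
$[g,h]=ghg^{-1}h^{-1}$ and consider three conjugation invariant norms:
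\begin{align*}
\|g\|&:=\min\{k\,|\,g\text{ is a product of $k$ conjugates of elements of }S^{\pm1}\},\\
\cl_G(g)&:=\min\{k\,|\,g=[g_1,h_1]\cdots[g_k,h_k],\ g_i,h_i\in G\},\\
\cl_{G,N}(g)&:=\min\{k\,|\,g=[g_1,h_1]\cdots[g_k,h_k],\ g_i\in G,\ h_i\in N\}.
\end{align*}
They are the {\em biinvariant word norm} on $G$, the {\em commutator length}
on $[G,G]$ and the {\em mixed commutator length} on $[G,N]$, see
\cite{BIP,Calegari,GK,Survey}. The supremum of $\cl_G$ is the {\em commutator
width} of $G$ and the supremum of $\cl_{G,N}$ is the {\em width} of $[G,N]$.

\begin{remark}
We have $\cl_G\leq\cl_{G,N}$ on $[G,N]$. Hence if $\cl_G$ is unbounded on
$[N,N]$ then $[G,N]$ has infinite width.
\end{remark}

For finite groups the width is controlled by the number of generators. Segal
\cite{Segal} proved this for solvable groups. Nikolov and Segal \cite{NS}
proved that for every finite group $G$ with $d$ generators and every normal
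subgroup $N$ the width of $[G,N]$ is bounded by a function of $d$.

Much less is known for infinite groups. Free groups show that some hypothesis
is needed. Kargapolov asked whether every finitely generated solvable group has
finite commutator width, see \cite[Problem 4.34]{Kourovka} and
\cite[Problem (S4)]{BMS}. Rhemtulla \cite{Rh} proved it for derived length at
most three. His starting point is that if $N$ is {\em abelian} then $[G,N]$ has
width at most $|S|$, with no assumption on the quotient $G/N$. This leads to
the following relative form of Kargapolov's problem, in which only the normal
subgroup is assumed to be solvable.

\begin{question}\label{Q:relative}
Let $N$ be a solvable normal subgroup of a finitely generated group $G$. Is the
commutator length of $G$ bounded on $[G,N]$?
\end{question}

Kargapolov's problem is the case $N=G$. We have not seen the general question
stated in print. By the results above the answer is positive if $N$ is abelian,
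and no obstruction can be seen in the finite quotients of $G$.

\subsection*{Nilpotent normal subgroups}
Our main result says that the answer is negative in the first case not covered
by Rhemtulla's argument.

\begin{theorem}\label{T:main}
There is a group $G$ with five generators and a normal subgroup $N\subset G$,
nilpotent of class two, such that both the commutator length and the
biinvariant word norm of\/ $G$ are unbounded on $[N,N]$. In particular,
$[G,N]$ has infinite width. Moreover, either one of the following can be
arranged:
\begin{enumerate}
\item $G$ is torsion free and residually finite;
\item the exponent of $N$ divides $16$ and $[N,N]$ is central in $G$.
\end{enumerate}
\end{theorem}

The theorem is proved in Section \ref{S:groups}. It does not solve Kargapolov's
original problem, because our groups contain nonabelian free subgroups. That
problem is equivalent to the nonexistence of a {\em solvable} group $G$ as
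above with $\cl_G$ unbounded on $[N,N]$ (Proposition \ref{P:solvable}). So the
step needed for an induction on the derived length is false in general, and a
proof of it has to use the solvability of $G/N$.

\subsection*{The mixed commutator length}
Kawasaki, Kimura, Maruyama, Matsushita and Mimura study when $\cl_G$ and
$\cl_{G,N}$ are Lipschitz equivalent on $[G,N]$, see \cite{Wreath} and
\cite[Section 10]{Survey}. If $G$ is finitely generated and $N$ is abelian then
both are bounded. In Section \ref{S:applications} we show that the equivalence
fails in class two.

\begin{theorem}\label{T:mixed}
There is a finitely generated group $\Gamma$ with a normal subgroup $N$,
nilpotent of class two, such that $\cl_\Gamma\leq 6$ on $[\Gamma,N]$ and
$\cl_{\Gamma,N}$ is unbounded.
\end{theorem}

\subsection*{Quasimorphisms with values in Witt groups}
Lower bounds for these norms usually come from real valued homogeneous
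quasimorphisms. They are of no use here. Indeed, in a nilpotent group of class
two we have
$$
\Big(\prod_i[g_i,h_i]\Big)^j=\prod_i[g_i^j,h_i].
$$
So every cyclic subgroup of $[N,N]$ is bounded in all three norms and every
homogeneous quasimorphism vanishes on $[N,N]$.

We replace the reals by the Witt group of a field, normed by the dimension of
the anisotropic part. A $2n$-dimensional symplectic representation of a free
group gives, through the Maslov index, a quasimorphism with values in this
normed group and with defect at most $6n$ (Section \ref{S:maslov}). Over a
$2$-adic field a part of this quasimorphism descends to a quotient in which the
congruence subgroup of level two is nilpotent of class two. If the residue
field is $\B F_2(x_1,\ldots,x_m)$ then this part takes values of norm $2^m$
(Section \ref{S:two}). Finally, five matrices are enough to involve $m=n-1$
variables.

The Witt valued Maslov index is due to Kashiwara \cite{LV,Thomas}; for its
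relation to real quasimorphisms see Barge and Ghys \cite{BG}. Our upper bound is
an inequality of Milnor--Wood type. Such an inequality for the dimension of a
Witt class appears in the work of Dymara and Januszkiewicz \cite{DJ}. The idea
of using many independent variables to bound a width from below goes back to
van der Kallen \cite{vdK} and to Dennis and Vaserstein \cite{DV}, who treated
the group $\OP{SL}_n(\B C[x])$.

\section{The Maslov quasimorphism}\label{S:maslov}

Let $K$ be a field of characteristic different from two. Quadratic forms are
finite dimensional and may be degenerate. The class $[q]$ of a form $q$ in the
Witt group $W(K)$ is the class of its nondegenerate quotient. For a symmetric
matrix $Y$ we denote by $[Y]$ the class of the form $z\mapsto z\cdot Yz$. For
$\alpha\in W(K)$ let
$$
|\alpha|:=\min\{\dim q\,|\,[q]=\alpha\}.
$$
Then $|{-\alpha}|=|\alpha|$ and $|\alpha+\beta|\leq|\alpha|+|\beta|$. If $q$ is
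anisotropic then $|[q]|=\dim q$, by Witt's decomposition theorem
\cite[Chapter I]{Lam}.

\begin{lemma}\label{L:reduction}
Let $q(x,u,z)=x\cdot u+q_0(u,z)$, where $x,u,z\in K^n$ and $q_0$ is a quadratic
form. Then $[q]$ is the class of the form $z\mapsto q_0(0,z)$.
\end{lemma}

\begin{proof}
Write $q_0(u,z)=q_0(0,z)+\lambda(u,z)\cdot u$ with $\lambda$ linear. In the
coordinates $x'=x+\lambda(u,z)$, $u$, $z$ we have $q=x'\cdot u+q_0(0,z)$, and the
first summand is hyperbolic.
\end{proof}

We equip $K^n\oplus K^n$ with the symplectic form
$$
\omega((x,y),(x',y'))=x\cdot y'-y\cdot x'.
$$
The {\em Maslov index} $\tau(L_1,L_2,L_3)\in W(K)$ of three Lagrangian subspaces
is the class of the form
$$
(v_1,v_2,v_3)\mapsto\omega(v_1,v_2)+\omega(v_2,v_3)+\omega(v_3,v_1)
$$
on $L_1\oplus L_2\oplus L_3$. By definition it is invariant under
$\Sp_{2n}(K)$, it changes sign when two arguments are swapped, and
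$|\tau|\leq 3n$. We shall use the following classical identity, see
\cite[Section 1.5 and Appendix]{LV} and \cite{Thomas}.

\begin{theorem}[Kashiwara]\label{T:kashiwara}
Any four Lagrangian subspaces satisfy
$$
\tau(L_1,L_2,L_3)=\tau(L_1,L_2,L_4)+\tau(L_2,L_3,L_4)+\tau(L_3,L_1,L_4).
$$
\end{theorem}

Let $L=K^n\oplus 0$ and $M=0\oplus K^n$. For $g,h\in\Sp_{2n}(K)$ we define
$$
c(g,h):=\tau(L,hL,g^{-1}M)-\tau(L,hL,M).
$$
Note that $|c(g,h)|\leq 6n$.

\begin{proposition}\label{P:qm}
Let $F$ be the free group on a set $S$ and let $\rho\colon F\to\Sp_{2n}(K)$ be
a homomorphism. There is a function $\phi\colon F\to W(K)$ such that
\begin{equation}\label{Eq:defect}
\phi(gh)=\phi(g)+\phi(h)+c(\rho(g),\rho(h))
\end{equation}
for all $g,h\in F$, and which has the following property. If $p$ is a product
of $k$ elements, each of which is a commutator or a conjugate of an element of
$S^{\pm1}$, then $|\phi(p)|\leq 24nk$.
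\end{proposition}

\begin{proof}
We first check that $c$ is a cocycle. By invariance,
$c(g,h)=\tau(gL,ghL,M)-\tau(L,hL,M)$. Therefore
\begin{align*}
c(g,h)&+c(gh,f)-c(h,f)-c(g,hf)\\
={}&\tau(gL,ghL,M)+\tau(ghL,ghfL,M)+\tau(ghfL,gL,M)\\
&-\tau(L,hL,M)-\tau(hL,hfL,M)-\tau(hfL,L,M)\\
={}&\tau(gL,ghL,ghfL)-\tau(L,hL,hfL)=0,
\end{align*}
where the second equality is Theorem \ref{T:kashiwara}. We have $c(1,h)=0$ by
definition, and then $c(g,1)=0$ by the cocycle identity. Hence
$$
(\alpha,g)(\beta,h):=(\alpha+\beta+c(g,h),gh)
$$
is a group law on $W(K)\times\Sp_{2n}(K)$ with neutral element $(0,1)$. The
homomorphism from $F$ to this group which sends $s\in S$ to $(0,\rho(s))$ has
the form $g\mapsto(\phi(g),\rho(g))$. The function $\phi$ satisfies
\eqref{Eq:defect} and vanishes on $S\cup\{1\}$.

From now on we omit $\rho$ in the arguments of $c$. If $s\in S$ then
$\phi(s^{-1})=-c(s,s^{-1})$ has norm at most $6n$. If $g'=fgf^{-1}$ then
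evaluating $\phi$ on $g'f=fg$ gives
$$
\phi(g')=\phi(g)+c(f,g)-c(g',f).
$$
So $|\phi|\leq 18n$ on conjugates of elements of $S^{\pm1}$. Evaluating $\phi$
on $gh=[g,h]\,hg$ gives
\begin{equation}\label{Eq:commutator}
\phi([g,h])=c(g,h)-c(h,g)-c([g,h],hg),
\end{equation}
so $|\phi|\leq 18n$ on commutators. It follows from \eqref{Eq:defect} that
$|\phi(p)|\leq 18nk+6nk$.
\end{proof}

Next we compute the cocycle on graphs. For symmetric $n\times n$ matrices $X$
and $Y$ consider the Lagrangian subspaces
$$
L_Y:=\{(z,Yz)\,|\,z\in K^n\},\qquad M_X:=\{(Xy,y)\,|\,y\in K^n\}
$$
and the quadratic form
$$
T_{X,Y}(\xi,\eta):=\xi\cdot X\xi+2\,\xi\cdot\eta+\eta\cdot Y\eta,
\qquad \xi,\eta\in K^n.
$$

\begin{lemma}\label{L:graphs}
If $hL=L_Y$ and $g^{-1}M=M_X$ then $c(g,h)=-[T_{X,Y}]$.
\end{lemma}

\begin{proof}
On the vectors $(x,0)$, $(z,Yz)$ and $(Xy,y)$ the form defining
$\tau(L,L_Y,M_X)$ takes the value
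$$
x\cdot(Yz-y)+z\cdot y-Yz\cdot Xy.
$$
Lemma \ref{L:reduction} with $u=Yz-y$ gives $\tau(L,L_Y,M_X)=[Y-YXY]$. Since
$M=M_0$, we obtain $c(g,h)=[Y-YXY]-[Y]$.

On the other hand, the class $[T_{X,Y}]-[Y]$ is represented by the following
form in the variables $\xi,\eta,z$:
$$
T_{X,Y}(\xi,\eta)-(\eta+z)\cdot Y(\eta+z)
=2\eta\cdot(\xi-Yz)+\xi\cdot X\xi-z\cdot Yz.
$$
Lemma \ref{L:reduction} with $x=2\eta$ and $u=\xi-Yz$ gives
$[T_{X,Y}]-[Y]=-[Y-YXY]$. The two formulas together prove the statement.
\end{proof}

\section{Congruence subgroups at the prime two}\label{S:two}

Let $m\geq1$ and $P_m:=\B Z[x_1,\ldots,x_m]$. Let $\cO$ be the completion of
the localization of $P_m$ at the prime ideal $(2)$. It is a complete discrete
valuation ring with uniformizer $2$ and residue field $\B F_2(x_1,\ldots,x_m)$.
In this section $K$ is the field of fractions of $\cO$. It contains $\B Q_2$, so
$W(K)$ is a module over the Witt ring of $\B Q_2$. The latter has characteristic
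eight \cite[Chapter VI]{Lam}, hence
\begin{equation}\label{Eq:eight}
8\,W(K)=0.
\end{equation}

\subsection{Witt classes of large norm}
A quadratic form $q\colon\cO^r\to\cO$ is called {\em regular} if its polar form
$b(v,w)=q(v+w)-q(v)-q(w)$ has invertible determinant. The classes of regular
forms constitute a subgroup $W_0\subset W(K)$. The next lemma is the usual
argument behind Springer's theorem on complete fields \cite[Chapter VI]{Lam}. We
include the proof because the residue characteristic is two.

\begin{lemma}\label{L:springer}
Let $q$ be a quadratic form on $\cO^r$ whose reduction modulo $2$ is
anisotropic. Then $|[2q]+\alpha|\geq r$ for every $\alpha\in W_0$.
\end{lemma}

\begin{proof}
Let $q_0$ be a regular form of the least possible rank representing $\alpha$,
and let $b$ be its polar form. We claim that $q_0$ is anisotropic modulo $2$.
Otherwise there is a vector $v$, not divisible by $2$, with $q_0(v)\in2\cO$. By
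regularity there is $w$ with $b(v,w)=1$. Hensel's lemma provides a root
$t\in2\cO$ of the polynomial
$$
q_0(v+tw)=q_0(v)+t+t^2q_0(w).
$$
The vector $v'=v+tw$ is isotropic and $b(v',w)$ is a unit. So $v'$ and $w$ span
a regular plane, which is hyperbolic over $K$. Its orthogonal complement is a
regular form of smaller rank representing $\alpha$. This contradiction proves
the claim.

If a form over $\cO$ is anisotropic modulo $2$ then its value on a nonzero
vector with coordinates in $K$ is nonzero and has even valuation. Thus on
nonzero vectors the values of $q_0$ have even valuation and those of $2q$ have
odd valuation. It follows that $2q\perp q_0$ is anisotropic over $K$. Its
dimension is at least $r$.
\end{proof}

Let $\mathcal M$ be the set of the $2^{m-1}$ squarefree monomials in
$x_2,\ldots,x_m$, including the monomial $1$. We define a form of rank $2^m$ by
$$
q_m:=\sum_{f\in\mathcal M}\left(f\xi_f^2-\xi_f\eta_f-x_1f\eta_f^2\right).
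$$

\begin{lemma}\label{L:anisotropic}
The reduction of $q_m$ modulo $2$ is anisotropic.
\end{lemma}

\begin{proof}
After clearing denominators it is enough to consider polynomials
$\xi_f,\eta_f\in\B F_2[x_1,\ldots,x_m]$, not all zero. Order the monomials
lexicographically and denote the leading monomial by $\OP{lm}$. The nonzero
terms among $f\xi_f^2$ and $x_1f\eta_f^2$ have pairwise distinct leading
monomials, because their exponent vectors are distinct modulo $2$. Let $\mu$ be
the largest of these monomials. If $\xi_f\eta_f\neq0$ then
$$
\OP{lm}(\xi_f\eta_f)^2<x_1f^2\OP{lm}(\xi_f\eta_f)^2
=\OP{lm}(f\xi_f^2)\OP{lm}(x_1f\eta_f^2)\leq\mu^2,
$$
and so $\OP{lm}(\xi_f\eta_f)<\mu$. Hence $\mu$ occurs in exactly one term of the
sum, and the sum is nonzero.
\end{proof}

\subsection{The lower bound}
We write symplectic matrices in $n\times n$ blocks. For symmetric $X,Y$ and
invertible $A$ let
$$
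U(X):=\begin{pmatrix}1&X\\0&1\end{pmatrix},\qquad
V(Y):=\begin{pmatrix}1&0\\Y&1\end{pmatrix},\qquad
\Lambda(A):=\begin{pmatrix}A&0\\0&(A^{\top})^{-1}\end{pmatrix}.
$$
The matrix units are denoted by $E_{ij}$.

\begin{definition}
A matrix in $\Sp_{2n}(\cO)$ is {\bf admissible} if both of its diagonal blocks
are invertible over $\cO$.
\end{definition}

Block triangular matrices in $\Sp_{2n}(\cO)$ are admissible, and so are the
matrices congruent to the identity modulo $2$. The inverse of an admissible
matrix is admissible, since inverting a symplectic matrix transposes and swaps
its diagonal blocks.

\begin{lemma}\label{L:four}
If $g$ and $h$ are admissible and one of them is congruent to the identity
modulo $4$ then $c(g,h)\in W_0$.
\end{lemma}

\begin{proof}
An admissible matrix
$\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ takes $L$ to
$L_{CA^{-1}}$ and $M$ to $M_{BD^{-1}}$. Thus $hL=L_Y$ and $g^{-1}M=M_X$, where
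$X$ and $Y$ are symmetric matrices over $\cO$ and one of them is divisible by
$4$. Suppose that $Y=4Y_0$; the other case is symmetric. The substitution
$\eta'=2\eta$ turns $T_{X,Y}$ into
$$
\xi\cdot X\xi+\xi\cdot\eta'+\eta'\cdot Y_0\eta'.
$$
The matrix of its polar form is
$\left(\begin{smallmatrix}2X&1\\1&2Y_0\end{smallmatrix}\right)$, which is
invertible modulo $2$. So this form is regular and we conclude by Lemma
\ref{L:graphs}.
\end{proof}

For a normal subgroup $R$ of a free group $F$ we write $R'=[R,R]$ and
$$
R^*:=[F,R']\,R^{16},
$$
where $R^{16}$ is generated by the sixteenth powers of the elements of $R$.

\begin{proposition}\label{P:lower}
Let $F$ be the free group on a set $S$ and let $\rho\colon F\to\Sp_{2n}(P_m)$ be
a homomorphism such that $\rho(s)$ is admissible for every $s\in S$. Let
$R\subset F$ be a normal subgroup such that
\begin{enumerate}
\item every matrix in $\rho(R)$ is congruent to the identity modulo $2$;
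\item $\rho(R)$ contains $U(2fE_{11})$ and $V(2fE_{11})$ for every $f\in P_m$.
\end{enumerate}
Then there is $w\in R'$ whose image in $F/R^*$ has both commutator length and
biinvariant word norm at least $2^m/(24n)$.
\end{proposition}

\begin{proof}
Let $\phi$ be the function from Proposition \ref{P:qm}, and let
$\psi\colon F\to W(K)/W_0$ be its reduction modulo $W_0$. Let $C\subset F$ be the
normal subgroup of the elements $g$ with $\rho(g)\equiv1$ modulo $4$.

\textit{Step 1}: $R^*\subset C$ and $\psi$ is constant on the cosets of $R^*$
in $C$.
By \eqref{Eq:defect} and Lemma \ref{L:four} the restriction of $\psi$ to $C$ is
a homomorphism. Let $g\in C$, $s\in S$ and $g'=sgs^{-1}$. The same two facts
give
$$
\psi(g')+\psi(s)=\psi(g's)=\psi(sg)=\psi(s)+\psi(g).
$$
So this homomorphism is invariant under conjugation by $F$, and it vanishes on
$[F,C]$. Matrices congruent to the identity modulo $2$ commute modulo $4$ and
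have trivial squares modulo $4$. Hence $R'\subset C$, and $r^2\in C$ for every
$r\in R$. By \eqref{Eq:eight} we have $\psi(r^{16})=8\psi(r^2)=0$. Thus $R^*$
lies in the kernel of the homomorphism $\psi|_C$.

\textit{Step 2}: the choice of $w$.
For $f\in\mathcal M$ let $X=2fE_{11}$ and $Y=2x_1fE_{11}$. Choose
$r_f,s_f\in R$ with $\rho(r_f)=U(X)$ and $\rho(s_f)=V(Y)$. We evaluate the three
terms of \eqref{Eq:commutator} for $g=r_f$ and $h=s_f$. The last one belongs to
$W_0$ by Lemma \ref{L:four}. Since $U(X)L=L$ and $V(Y)^{-1}M=M$, we have
$c(s_f,r_f)=0$. Since $V(Y)L=L_Y$ and $U(X)^{-1}M=M_{-X}$, Lemma \ref{L:graphs}
shows that $c(r_f,s_f)$ is the class of the form
$$
-T_{-X,Y}(\xi,\eta)
=2\left(f\xi_1^2-\xi_1\eta_1-x_1f\eta_1^2\right)-2\sum_{i=2}^n\xi_i\eta_i.
$$
The sum over $i\geq2$ is hyperbolic. Let
$$
w:=\prod_{f\in\mathcal M}[r_f,s_f]\in R',
$$
with the factors in any order. Since $\psi$ is a homomorphism on $C$, we obtain
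that $\psi(w)=[2q_m]+W_0$.

\textit{Step 3}: the estimate.
Suppose that $p\in wR^*$ is a product of $k$ elements, each a commutator or a
conjugate of an element of $S^{\pm1}$. By Step 1 we have $\psi(p)=\psi(w)$, that
is, $\phi(p)\in[2q_m]+W_0$. Lemmas \ref{L:springer} and \ref{L:anisotropic} and
Proposition \ref{P:qm} now give
$$
2^m\leq|\phi(p)|\leq24nk.\qedhere
$$
\end{proof}

\section{The construction of the groups}\label{S:groups}

We need representations to which Proposition \ref{P:lower} applies, with $F$
and $R$ fixed and with $2^m/n$ tending to infinity.

\subsection{Symplectic groups with few generators}
Let $e_{ij}(f):=1+fE_{ij}$ for $i\neq j$. Recall that
\begin{equation}\label{Eq:steinberg}
[e_{ij}(f),e_{jl}(f')]=e_{il}(ff')
\end{equation}
for distinct $i,j,l$, and that $e_{ij}(f)$ commutes with $e_{i'j'}(f')$ unless
$j=i'$ or $i=j'$. The matrices $e_{ij}(1)$ generate $\OP{SL}_n(\B Z)$.
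Conjugating by the signed permutation matrices in this group moves an elementary
matrix to any other position, up to the sign of its entry.

\begin{lemma}\label{L:normal}
Let $n\geq3$ and let $H\subset\Sp_{2n}(P_m)$ be a subgroup containing all the
matrices $\Lambda(e_{ij}(f))$, $f\in P_m$, and all the matrices $U(E_{ii})$ and
$V(E_{ii})$. If a normal subgroup $H_0\subset H$ contains $\Lambda(e_{13}(1))$
then it contains $U(2fE_{11})$ and $V(2fE_{11})$ for every $f\in P_m$.
\end{lemma}

\begin{proof}
By \eqref{Eq:steinberg} the subgroup $H_0$ contains $\Lambda(e_{12}(f))$ for
every $f$, and hence it contains every $\Lambda(e_{ij}(f))$. We have
$$
[\Lambda(A),U(X)]=U(AXA^{\top}-X).
$$
For $A=e_{21}(1)$ and $X=E_{11}$ the right hand side is
$U(E_{12}+E_{21}+E_{22})$. So $U(E_{12}+E_{21})\in H$. For $A=e_{12}(f)$ and
$X=E_{12}+E_{21}$ it is $U(2fE_{11})$, which therefore belongs to $H_0$. The
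argument for $V$ is the same, with $\Lambda((A^{\top})^{-1})$ in place of
$\Lambda(A)$.
\end{proof}

Let $\pi$ be the $n\times n$ permutation matrix which sends the $i$-th basis
vector to the $(i+1)$-st one, the indices being taken modulo $n$. The conjugates
of $e_{12}(1)$ by the powers of $\pi$ are the matrices $e_{i,i+1}(1)$. By
\eqref{Eq:steinberg} they generate $\OP{SL}_n(\B Z)$.

\begin{example}
Let $n=3$ and let $F$ be free of rank $d=m+4$. Send its generators to
$$
\Lambda(\pi),\ U(E_{11}),\ V(E_{11}),\ \Lambda(e_{12}(1)),\
\Lambda(e_{12}(x_1)),\ \ldots,\ \Lambda(e_{12}(x_m)),
$$
and let $R$ be the kernel of the reduction of this representation modulo $2$.
By Lemma \ref{L:normal} and Proposition \ref{P:lower} the group $F/R^*$ has an
element of commutator length at least $2^{d-4}/72$ in the commutator subgroup of
its nilpotent normal subgroup $R/R^*$. In finite groups the bound of \cite{NS}
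is polynomial in $d$.
\end{example}

From now on $F$ is the free group on five letters $a,t,z,u,v$. For $n\geq5$ let
$$
Z:=1+x_1E_{n1}+\cdots+x_{n-1}E_{n,n-1}
$$
and define $\rho_n\colon F\to\Sp_{2n}(P_{n-1})$ by
\begin{gather*}
\rho_n(a)=\Lambda(e_{12}(1)),\qquad\rho_n(t)=\Lambda(\pi),\qquad
\rho_n(z)=\Lambda(Z),\\
\rho_n(u)=U(E_{11}),\qquad\rho_n(v)=V(E_{11}).
\end{gather*}
All five matrices are block triangular and hence admissible.

\begin{lemma}\label{L:image}
The group $H=\rho_n(F)$ satisfies the assumptions of Lemma \ref{L:normal} with
$m=n-1$.
\end{lemma}

\begin{proof}
Conjugation by the powers of $\Lambda(\pi)$ shows that $H$ contains the matrices
$U(E_{ii})$ and $V(E_{ii})$ and the group $\Lambda(\OP{SL}_n(\B Z))$. If $i,j<n$
are distinct then
$$
Ze_{ij}(1)Z^{-1}=1+E_{ij}+x_iE_{nj},
$$
and so $[Z,e_{ij}(1)]=e_{nj}(x_i)$. Consider the set of all $f\in P_{n-1}$ such
that $H$ contains $\Lambda(e_{ij}(f))$ for all $i\neq j$. We have just seen that
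it contains $1$ and the variables. It is a subring by \eqref{Eq:steinberg},
so it is the whole of $P_{n-1}$.
\end{proof}

\subsection{Separating the representations}
The elements used for one representation must be trivial modulo $2$ in all the
others. We achieve this with the device that B.~H.~Neumann \cite{Neumann} used
for products of alternating groups. Let
$$
n_1:=5,\qquad n_{k+1}:=2n_1\cdots n_k+1,\qquad
y_k:=\left[a,\,t^{n_k+1}at^{-n_k-1}\right]\in F.
$$

\begin{lemma}\label{L:separate}
We have $\rho_{n_k}(y_k)=\Lambda(e_{13}(1))$, and $\rho_{n_l}(y_k)=1$ for
$l\neq k$.
\end{lemma}

\begin{proof}
Let $j=n_k+1$. Then $\rho_{n_l}(y_k)=\Lambda([e_{12}(1),e_{j+1,j+2}(1)])$, with
the indices taken modulo $n_l$. If $l=k$ then the commutator is $e_{13}(1)$. It
is trivial unless $j\equiv\pm1$ modulo $n_l$. If $l<k$ then $j\equiv2$ modulo
$n_l$ and $n_l\geq5$. If $l>k$ then $1<j<n_l-1$. In both cases
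$j\not\equiv\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let
$$
R:=\{g\in F\,|\,\rho_{n_k}(g)\equiv1\text{ modulo }2\text{ for every }k\}.
$$
Fix $k$ and let $Y_k\subset F$ be the normal closure of $y_k$. By Lemmas
\ref{L:normal}, \ref{L:image} and \ref{L:separate}, each of the matrices
$U(2fE_{11})$ and $V(2fE_{11})$ is of the form $\rho_{n_k}(g)$ with $g\in Y_k$.
Such an element $g$ belongs to $R$, because its image under $\rho_{n_k}$ is
trivial modulo $2$ and its images under the other $\rho_{n_l}$ are trivial. Thus
Proposition \ref{P:lower} applies to $\rho_{n_k}$ and $R$. It provides
$w_k\in R'$ whose commutator length and biinvariant word norm in $F/R^*$ are at
least
$$
\frac{2^{\,n_k-1}}{24\,n_k}.
$$
These numbers tend to infinity. This proves the second version of the theorem,
with $G=F/R^*$ and $N=R/R^*$.

For the first version let $G=F/[R,R']$ and $N=R/[R,R']$. Since $G$ maps onto
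$F/R^*$, the same lower bounds hold for the images of $w_k$ in $G$. The group
$F/R'$ is torsion free, as it is for every normal subgroup of a free group
\cite{Higman}. The group $R'/[R,R']$ is free abelian because $R$ is free. Hence
$G$ is torsion free.

It remains to see that $G$ is residually finite. This is a case of a theorem of
Baumslag \cite{Baumslag}, and we recall the argument. The group $F/R$ embeds in a
product of matrix groups over polynomial rings over $\B F_2$, so it is
residually finite. Let $g\in R\setminus[R,R']$. The word $g$ traces a loop in
the Cayley graph of $F/R$; let $\Theta$ be the finite subgraph covered by this
loop. Choose a normal subgroup $J\subset F$ of finite index containing $R$ such
that $\Theta$ embeds in the Cayley graph of $F/J$. Then
$\Pi=\pi_1(\Theta)\subset R$ is a free factor of $J$ and hence a retract of $J$.
Since $g\in\Pi\setminus[\Pi,\Pi']$, we get that $g\notin[J,J']$. So $g$ survives
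in the quotient $F/[J,J']$ of $G$. This quotient is finitely generated and
virtually nilpotent, hence residually finite.
\end{proof}

\section{Solvable groups and mixed commutators}\label{S:applications}

Both statements of this section rely on the abelian case mentioned in the
introduction.

\begin{lemma}[Rhemtulla \cite{Rh}]\label{L:abelian}
Let $A$ be an abelian normal subgroup of a group $G$ generated by
$s_1,\ldots,s_d$. Every element of\/ $[G,A]$ has the form
$[s_1,a_1]\cdots[s_d,a_d]$ with $a_i\in A$.
\end{lemma}

\begin{proof}
In additive notation $[G,A]=IA$, where $I\subset\B Z[G]$ is the augmentation
ideal, and $I=\sum_i(s_i-1)\B Z[G]$.
\end{proof}

\begin{proposition}\label{P:solvable}
The following statements are equivalent.
\begin{enumerate}
\item Every finitely generated solvable group has finite commutator width.
\item If $G$ is a finitely generated solvable group and $N\subset G$ is a normal
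subgroup, nilpotent of class at most two, then $\cl_G$ is bounded on $[N,N]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly the first statement implies the second. For the converse we argue by
induction on the derived length $\ell$ of $G$, the case $\ell\leq1$ being
trivial. Let $A=G^{(\ell-1)}$ be the last nontrivial term of the derived series.
By induction $G/A$ has finite commutator width, so it is enough to bound $\cl_G$
on $A$. In $G/[G,A]$ the image of $G^{(\ell-2)}$ is nilpotent of class at most
two and its commutator subgroup is the image of $A$. Hence every element of $A$
is a product of boundedly many commutators and an element of $[G,A]$. Lemma
\ref{L:abelian} finishes the proof.
\end{proof}

Theorem \ref{T:main} shows that the second statement is false without the word
``solvable''. We do not know whether it is true as stated.

\begin{proof}[Proof of Theorem \ref{T:mixed}]
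Let $G$ and $N$ be as in the second version of Theorem \ref{T:main}. Following
an idea of P.~Hall \cite{Hall}, consider the group
$H\subset\OP{GL}_3(\B Z[y^{\pm1}])$ generated by $e_{12}(1)$, $e_{23}(1)$ and
$\OP{diag}(1,y,1)$. It contains $e_{12}(p)$ for every Laurent polynomial $p$.
So each matrix
$$
e_{13}(p)=[e_{12}(p),e_{23}(1)]
$$
is a commutator in $H$, and it is central. The additive group of
$\B Z[y^{\pm1}]$ is free abelian of countably infinite rank, so there is a
surjective homomorphism $\theta\colon\B Z[y^{\pm1}]\to[N,N]$. Define
$$
\Gamma:=(G\times H)\big/\left\{(\theta(p),e_{13}(-p))\,|\,p\in\B Z[y^{\pm1}]\right\}.
$$
This group is finitely generated and $G$ embeds in it. The image of $H$ commutes
with $G$. Hence $N$ is normal in $\Gamma$, and the pairs $(\Gamma,N)$ and $(G,N)$
have the same mixed commutators. It follows that $[\Gamma,N]=[G,N]$ and that
$\cl_{\Gamma,N}=\cl_{G,N}\geq\cl_G$ is unbounded.

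By Lemma \ref{L:abelian}, applied in $G/[N,N]$, every element of $[G,N]$ is a
product of five commutators and an element $\theta(p)\in[N,N]$. In $\Gamma$ the
last factor is equal to the commutator $e_{13}(p)$. Thus $\cl_\Gamma\leq6$ on
$[\Gamma,N]$.
\end{proof}

\end{document}
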